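\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Hessian quartic surfaces and Cayley symmetroids]{The ring of automorphic forms of Hessian quartic surfaces, and Cayley symmetroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express every automorphic form on the moduli space of marked Hessian quartic surfaces by the coefficients of the Sylvester form. The graded ring has 16 generators, of weights 2, 4, 5, 6, 7, and 45 relations, all of which are given explicitly. Kond\=o's 15 forms of weight 8 are products of forms of weight 4, and five forms of weight 4 invert the period map. We also extend Kond\=o's theorem from Hessians to all Cayley symmetroids, by writing his $3^3\cdot 5\cdot 17$ forms on the period domain of nodal Enriques surfaces in terms of the ten nodes.
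\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine all automorphic forms on the moduli space of marked Hessian quartic surfaces. Consider a cubic surface in Sylvester form
$$\lambda_1x_1^3+\cdots+\lambda_5x_5^3=0,\quad x_1+\cdots+x_5=0.$$
Its Hessian is birational to a $K3$ surface which covers an Enriques surface. The period lies in the 4-dimensional domain $\calD(M)$ of the lattice $M=U\oplus U(2)\oplus A_2(2)$ (Dolgachev, Keum \cite{DK}). The period map is birational from ${\bf P}^4$ to the quotient of $\calD(M)$ by the discriminant kernel $\tilde\Gamma_M$ (Koike \cite{Koi1}). Starting from his forms $F_V$ of weight 4 on the period domain of Enriques surfaces \cite{K1}, Kond\=o \cite{K2} obtained 15 forms of weight 8 for $\tilde\Gamma_M$. He proved that on an open subset of ${\bf P}^4$ they have the divisors of $(\lambda_i-\lambda_j)(\lambda_k-\lambda_l)$.

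We shall see that the $\mu_i=1/\lambda_i$ are themselves meromorphic automorphic forms of weight 1, and we decide which polynomials in them are holomorphic (Theorem \ref{crit}). This leads to a basis in every weight, to generators and relations, and to a dimension formula (Proposition \ref{basis}, Theorem \ref{ring}). Forms with arbitrary character are determined as well (Theorem \ref{char}). Next we compute the restriction of every $F_V$ to $\calD(M)$ (Theorem \ref{rest}). The five coefficients of the Sylvester form occur among these restrictions, and the theorem of \cite{K2} becomes an identity on the whole of $\calD(M)$. It shows that the 15 forms also vanish to order 3 on two divisors of cubic surfaces without Sylvester form (Remark \ref{corr}).

Hessians are special Cayley symmetroids. In the introduction of \cite{K2}, Kond\=o notes that the $F_V$ give $3^3\cdot5\cdot17$ forms on the 9-dimensional period domain of symmetroids, and asks for their relation to the geometry in Coble \cite{C2}. In the last section we give, up to a constant factor, a formula for each of them in terms of the ten nodes (Theorem \ref{sym}). Each vanishes exactly on 15 of Coble's 255 discriminant conditions.

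We close with earlier work. The full group $\Gamma_M$, which contains $\tilde\Gamma_M$ with index 240, is also the group of $U\oplus U(2)\oplus A_2$. Wang and Williams \cite{WW} proved that its ring is free with weights $2,4,6,8,10$; we recover this, with Salmon's invariants as generators (Corollary \ref{salmon}). The divisor of cubic surfaces without Sylvester form was studied by Dardanelli and van Geemen \cite{DvG}, and its ring of forms of even weight by Koike \cite{Koi2}. Other groups commensurable with $\Gamma_M$ are treated in \cite{DeK}, \cite{FH}. The idea of describing modular forms as invariants with conditions on their orders along a divisor is due to Igusa \cite{I} (see also \cite{CFG}), and the use of $K3$ surfaces with a 2-form follows Vinberg \cite{V}. The models for the last section are Kond\=o's theorem on G\"opel invariants of plane quartics \cite{K3} and the expression of the Borcherds $\Phi$-function by resultants due to Kawaguchi, Mukai and Yoshikawa \cite{KMY}.

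\section{Preliminaries}\label{prel}

Root lattices are negative definite. For an even lattice $K$ we put $A_K=K^*/K$, with its quadratic form $q_K$ and its 2-Sylow subgroup $(A_K)_2$. If $K$ has signature $(2,n)$, let $\calD(K)^\bullet$ be one component of
$$\{\omega\in K\otimes{\bf C}\ |\ \langle\omega,\omega\rangle=0,\ \langle\omega,\bar\omega\rangle>0\}$$
and let $\calD(K)=\calD(K)^\bullet/{\bf C}^*$. We denote by $\Gamma_K$ the group of isometries preserving this component, and by $\tilde\Gamma_K$ the subgroup acting trivially on $A_K$. An {\it automorphic form of weight $k$} is an invariant holomorphic function on $\calD(K)^\bullet$ with $f(t\omega)=t^{-k}f(\omega)$. The only reflections in $\tilde\Gamma_K$ are those in $(-2)$-vectors. Hence, in codimension one, $\calD(K)^\bullet\to\calD(K)^\bullet/\tilde\Gamma_K$ is ramified only along their hyperplanes, with index 2.

Let $L$ be the $K3$ lattice. The eigenlattices of an Enriques involution are $L_+=U(2)\oplus E_8(2)$ and $L_-=U\oplus U(2)\oplus E_8(2)$. A subspace $V$ of $A_{L_-}\cong{\bf F}_2^{10}$ is {\it maximal totally singular} if it is Lagrangian for the bilinear form and contains a non-isotropic vector. We use the following theorem of Kond\=o (\cite{K1}; see also \cite{FS} and \cite{K2}, \S 6). For each such $V$ there is a form $F_V$ of weight 4 for $\tilde\Gamma_{L_-}$ whose divisor is the sum, with multiplicity one, of the hyperplanes
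\begin{equation}\label{FV}
d^\perp,\qquad d\in L_-^*,\quad d^2=-1,\quad d \bmod L_-\in V.
\end{equation}
Let $K\subset L_-$ be primitive of signature $(2,n)$. Divide $F_V$ by one linear form $\langle\omega,d\rangle$ for each hyperplane (\ref{FV}) containing $\calD(K)$, and restrict the result. This gives a non-zero form $F_V|K$ for $\tilde\Gamma_K$, whose weight is 4 plus the number of these hyperplanes (Borcherds \cite{B}).

If a quartic $P=0$ has only rational double points, its minimal resolution carries the 2-form ${\rm Res}(\Omega/P)$, where $\Omega$ is the standard 3-form of ${\bf P}^3$. A family of such quartics over a normal base has, locally and after a finite base change, a simultaneous resolution. So if the family is marked over a dense Zariski open set, the period map of the 2-form, with values in $\calD(K)^\bullet/\tilde\Gamma_K$, extends to the whole base. Period maps are algebraic, and automorphic forms are regular functions on their target (\cite{BB}, \cite{Bo}). We use freely the Torelli theorem and the surjectivity of the period map for $K3$ surfaces.

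\section{The Hessians of cubic surfaces}

For $\mu\in({\bf C}^*)^5$ the Hessian of the cubic surface with $\lambda_i=1/\mu_i$ is
$$H_\mu:\quad P_\mu=x_1\cdots x_5\Bigl(\frac{\mu_1}{x_1}+\cdots+\frac{\mu_5}{x_5}\Bigr)=0,\quad x_1+\cdots+x_5=0.$$
Let $X_\mu$ be its minimal resolution, and put $\omega_\mu={\rm Res}(\Omega/P_\mu)$ in the coordinates $x_1,\dots,x_4$. All singular points of $H_\mu$ are nodes. They are the ten points $x_i=x_j=x_k=0$ and the points $(\pm\sqrt{\mu_1}:\cdots:\pm\sqrt{\mu_5})$ with sum zero. The latter exist exactly when the irreducible polynomial of degree 8
$$\Delta(\mu)=\prod(\sqrt{\mu_1}\pm\sqrt{\mu_2}\pm\cdots\pm\sqrt{\mu_5})$$
vanishes. Put $\Lambda=\{\mu\in({\bf C}^*)^5\ |\ \Delta(\mu)\ne0\}$.

Let $E_{ijk}$ be the curves over the ten nodes, and $L_{ij}$ the strict transforms of the lines $x_i=x_j=0$. Two of these 20 curves meet only if they are of the form $L_{ij}$, $E_{ijk}$. We recall from \cite{DK} and \cite{K2}, \S 3 the following facts. The 20 curves generate a primitive sublattice $N$ of $L$ with $N^\perp=M$. An Enriques involution exchanges $L_{ij}$ and $E_{klm}$ for complementary indices. We have $M\subset L_-$, the complement of $M$ in $L_-$ is $R\cong E_6(2)$, and $R\oplus M$ has index 3 in $L_-$.

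Let $h\in L_+$ be the sum of the 20 classes. It has degree 1 on each of them. For $\mu\in\Lambda$ it is ample on $X_\mu$, because every other curve meets the plane section $x_1=0$. The converse also holds.

\subsection{Lemma}\label{recon}
{\it Let $X$ be a $K3$ surface with $N\subset{\rm Pic}(X)$ such that $h$ is ample. Then there are $\mu\in\Lambda$ and an isomorphism $X\cong X_\mu$ respecting the $20$ classes.}

\begin{proof}
The 20 classes have norm $-2$ and degree 1, so they are represented by smooth rational curves. Let $D_i$ be the sum of the ten curves having $i$ among their indices, and $D_i'$ the sum of the other ten. The five $D_i$ have the same class $\eta$, since on a Hessian they are plane sections. They have no common point, and $\eta^2=4$. Hence $h^0(\eta)=4$.

Let $x_i$ be a section with divisor $D_i$. On $E_{ijk}$ exactly $x_i,x_j,x_k$ vanish, so any four of the sections are independent. After scaling, $\sum x_i=0$. By the symmetry of the configuration there are likewise sections $y_i$ of $h-\eta$ with divisors $D_i'$ and $\sum y_i=0$. The five products $x_iy_i$ have the same divisor. Thus $x_iy_i=\mu_is$ with $\mu_i\in{\bf C}^*$ for one section $s$, and $\sum\mu_i/x_i=0$.

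So $|\eta|$ maps $X$ onto the irreducible quartic $H_\mu$, with degree one. A contracted curve other than the $E_{ijk}$ would miss all $D_i$, contrary to the ampleness of $h$. Hence $H_\mu$ has only ten nodes, and $\mu\in\Lambda$.
\end{proof}

To reach the cubic surfaces without Sylvester form (cf. \cite{DvG}) we use the birational change of coordinates
\begin{equation}\label{chart}
\mu=(\ep a_1,\ \ep a_2,\ \ep a_3,\ \ep^{-1},\ \ep^{-1}+b).
\end{equation}

\subsection{Lemma}\label{degen}
{\it The family $(H_\mu,\omega_\mu)$ extends over the general point of the divisor $\ep=0$, as a family of quartics with rational double points and non-zero $2$-forms. The $K3$ surfaces over this divisor have three moduli.}

\begin{proof}
Put $y=\ep x_4$, $s=x_1+x_2+x_3$, $p=x_1x_2x_3$ and $q=a_1x_2x_3+a_2x_1x_3+a_3x_1x_2$. Then $P_\mu=-\ep^{-1}G_\ep$ with
$$G_\ep=qy(y+\ep s)+p(s-by),$$
and $\omega_\mu=-{\rm Res}(\Omega/G_\ep)$ in the coordinates $x_1,x_2,x_3,y$.

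The quartic $G_0=0$ is irreducible and birational to the double plane branched along $p\,(b^2p-4qs)=0$. For general $a,b$ the cubic $b^2p-4qs=0$ is smooth. It meets each side of the triangle $p=0$ transversally, in two vertices and one point of the line $s=0$. So the branch curve has three ordinary triple points and three nodes, and the double plane is birational to a $K3$ surface. An irreducible quartic of geometric genus one has trivial adjoint ideal, hence only rational double points.

The branch curve determines the triangle and the line $s=0$, and so determines $(a_1:a_2:a_3:b^2)$ up to permutation. A $K3$ surface has only countably many models as a double plane. This gives the last assertion.
\end{proof}

\section{Periods and Heegner divisors}

Choose a marking of $X_\mu$ which respects the 20 classes and sends $\omega_\mu$ into $\calD(M)^\bullet$. This defines the period map
$$\wp:\Lambda\to\calD(M)^\bullet/\tilde\Gamma_M,\qquad \wp(t\mu)=t^{-1}\wp(\mu).$$
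The group ${\rm O}(q_M)$ has order 240, and $(A_M)_2$ contains ten non-isotropic vectors $b_{ij}$ $(1\le i<j\le5)$. Two distinct ones are orthogonal exactly when their indices are disjoint. We consider the following reduced unions of hyperplanes $\rho^\perp$:
\begin{align*}
\calH&:\quad \rho\in M,\ \rho^2=-2;\\
\calE_{ij}&:\quad \rho\in M^*,\ \rho^2=-1,\ \rho\equiv b_{ij};\\
\calN_{ij}&:\quad \rho\in M^*,\ \rho^2=-1/3,\ 3\rho\equiv b_{ij}.
\end{align*}
Each of these 21 divisors is irreducible modulo $\tilde\Gamma_M$, and the labels can be chosen so that $\wp$ maps $\{\mu_i=\mu_j\}$ into $\calE_{ij}$. For these facts see \cite{K2}, Lemmas 4.1, 4.2 and \S 5.

\subsection{Lemma}\label{cut}
{\it Let $d\in L_-^*$, and suppose that its projection $\rho\in M^*$ has negative norm. If $d\in L_-$ and $d^2=-2$, then $d=\rho$. If $d^2=-1$, then $d=\rho$ or $\rho^2=-1/3$.}

\begin{proof}
In the first case $d-\rho$ lies in $R^*\cap\frac13R\cong E_6^*(2)$, whose non-zero vectors have norm at most $-8/3$. In the second it lies in $R^*\cong E_6^*(1/2)$, whose only non-zero norm greater than $-1$ is $-2/3$.
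\end{proof}

\subsection{Proposition}\label{period}
{\it The map $\wp$ is an isomorphism from $\Lambda$ onto the complement of the images of $\calH$ and the ten $\calN_{ij}$. The order along the image of $\calH$ is the order along $\Delta=0$, and the order along the image of $\calN_{45}$ is the order along $\ep=0$ in {\rm (\ref{chart})}. The group $\Gamma_M/\tilde\Gamma_M$ acts on $\mu$ as ${\mathfrak S}_5\times\{\pm1\}$.}

\begin{proof}
If $\wp(\mu)=\wp(\mu')$, the Torelli theorem gives an isomorphism $X_\mu\cong X_{\mu'}$ respecting the 20 curves and the 2-forms. It comes from a projective transformation fixing the five planes $x_i=0$, which is the identity. So $\mu=\mu'$, and $\wp$ is an open embedding, its target being normal of dimension 5 (cf. \cite{Koi1}).

A permutation of the $\mu_i$ changes only the marking and possibly the sign of $\omega_\mu$. So ${\mathfrak S}_5\times\{\pm1\}$ embeds in $\Gamma_M/\tilde\Gamma_M$, which has order at most 240. This proves the last assertion.

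By Lemma \ref{recon}, a period $\omega$ is outside the image of $\wp$ if and only if some $(-2)$-vector $d\in L$ is orthogonal to $h$ and $\omega$. Thus the complement of the image comes from a union of hyperplanes. Write $d=d_++d_-$ with $d_\pm\in L_\pm^*$. Each of $d_\pm$ is zero or has negative integral norm, and $d_-\ne0$ because $L_+$ has no $(-2)$-vectors. Hence $d\in L_-$ or $d_-^2=-1$. By Lemma \ref{cut}, the hyperplane belongs to one of our 21 divisors. The $\calE_{ij}$ are irreducible and meet the image of $\wp$. So the complement is a union of some of the eleven divisors $\calH$, $\calN_{ij}$.

On the other hand $\wp$ extends to the general points of $\Delta=0$ and of the ten divisors obtained from $\ep=0$ by permutations. The $K3$ surfaces over each of them have three moduli. For $\ep=0$ this is Lemma \ref{degen}; for $\Delta=0$ it holds because the five planes are spanned by lines of $H_\mu$. As $\wp$ is ${\bf C}^*$-equivariant, none of these eleven divisors is contracted. As $\wp$ is birational with normal target, their valuations are those of eleven distinct prime divisors outside $\wp(\Lambda)$. These must be $\calH$ and the $\calN_{ij}$. Comparing stabilizers in ${\mathfrak S}_5$, we see that $\Delta=0$ corresponds to $\calH$, and $\ep=0$ to $\calN_{45}$.
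\end{proof}

\section{The ring of automorphic forms}

By Proposition \ref{period} we may regard $\mu_1,\dots,\mu_5$ as meromorphic automorphic forms of weight 1. For an exponent $\alpha$ put $|\alpha|=\alpha_1+\cdots+\alpha_5$ and
$$w_{ij}(\alpha)=|\alpha|-2\alpha_i-2\alpha_j.$$
On $\calD(M)$ we have
\begin{equation}\label{divs}
\dv(\mu^\alpha)=\sum_{i<j}w_{ij}(\alpha)\calN_{ij},\qquad \dv(\Delta)=2\calH.
\end{equation}
For the second formula note that in (\ref{chart}) eight factors of $\Delta$ have order $1/2$ and eight have order $-1/2$. Let $\calA=\bigoplus\calA_k$ be the ring of automorphic forms for $\tilde\Gamma_M$.

\subsection{Theorem}\label{crit}
{\it The graded ring $\calA$ is the ring of Laurent polynomials $f(\mu_1,\dots,\mu_5)$ with the following property.}

\smallskip
\noindent
$(*)$ {\it For all $i\ne j$ and $d>0$, the sum of the terms of $f$ whose exponents satisfy $w_{ij}=-d$ is divisible by $(\mu_i-\mu_j)^d$.}

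\begin{proof}
By Proposition \ref{period}, $\calA$ consists of the regular functions on $\Lambda$ which have no pole along $\Delta=0$, nor along $\ep=0$ and its permutations. The first condition says that $f$ is a Laurent polynomial. Let $f_d$ be the part of $f$ with $w_{45}=-d$, and expand $f_d(a_1,a_2,a_3,1,1+z)=\sum_nc_{d,n}(a)z^n$. Then (\ref{chart}) turns $f$ into $\sum c_{d,n}(a)b^n\ep^{n-d}$, and no terms cancel. This has no pole exactly when $c_{d,n}=0$ for $n<d$.
\end{proof}

We now solve the condition $(*)$. Put $\tau_i=\mu_i-\sum_{j\ne i}\mu_j$ and
\begin{gather*}
Q=\sum_i\mu_i^2-2\sum_{i<j}\mu_i\mu_j,\qquad e=\mu_1\mu_2\mu_3\mu_4\mu_5,\\
\ell_i=e/\mu_i=e\lambda_i,\qquad m_i=e\mu_i,\qquad n_i=\tau_im_i.
\end{gather*}
The weights of $Q,\ell_i,e,m_i,n_i$ are $2,4,5,6,7$. To treat characters at the same time, we allow exponents in
$$\Xi=\{\alpha\in\tfrac12{\bf Z}^5\ |\ |\alpha|\in{\bf Z}\},$$
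on which all $w_{ij}$ are integers. Let $\hat\calA\supset\calA$ be the ring of elements of ${\bf C}[\Xi]$ satisfying $(*)$.

Let $C$ be the set of $\beta\in\Xi$ with all $w_{ij}(\beta)\ge0$. The monomials with exponent in $C$ have a unique {\it normal form}
\begin{equation}\label{normal}
\mu^\beta=e^c\,m_i^{a}\prod_{k\in K}\ell_k^{a_k},\qquad c,a\ge0,\quad a_k>0,\quad |K|\le3,\quad i\notin K.
\end{equation}
Indeed, if $\beta_1\ge\cdots\ge\beta_5$, then $c=w_{12}(\beta)$, the exponent of $m_1$ is $\beta_1-\beta_2$, and that of $\ell_k$ is $\beta_2-\beta_k$ for $k\ge3$. Here $c\in{\bf Z}$ and $a,a_k\in\frac12{\bf Z}$, and all are integers if $\beta\in{\bf Z}^5$.

We call $\beta$ a {\it boundary exponent} if $c=0$. Let $\gamma(\beta)$ then be the graph formed by the edges $ij$ with $w_{ij}(\beta)=0$. If $a>0$, it is a star with center $i$. If $a=0$, it is the complete graph on the complement of $K$; for $|K|=3$ we regard this single edge as a star centered at the smaller index. In both kinds of star, $\mu^\beta$ is $m_i^{1/2}$ times a monomial with exponent in $C$, where $i$ is the center, because $\ell_3\ell_4\ell_5=m_1m_2$. If $\beta\in{\bf Z}^5$, the same holds with $m_i$ in place of $m_i^{1/2}$.

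\subsection{Proposition}\label{basis}
{\it The following elements form a basis of $\hat\calA$, and those with $\beta\in{\bf Z}^5$ form a basis of $\calA$:}
\begin{enumerate}
\item $\mu^\beta$, {\it where $\beta\in C$;}
\item $Q^n\mu^\beta$, {\it where $n\ge1$ and $\beta$ is a boundary exponent;}
\item $Q^n\tau_i\mu^\beta$, {\it where $n\ge0$, $\beta$ is a boundary exponent, and $\gamma(\beta)$ is a star with center $i$.}
\end{enumerate}

\begin{proof}
Let $\hat\calA^{(d)}$ consist of the elements of $\hat\calA$ whose exponents satisfy $w_{ij}\ge-d$ for all $i,j$. The monomials (1) are a basis of $\hat\calA^{(0)}$. Let $d\ge1$ and $f\in\hat\calA^{(d)}$. By $(*)$, the part of $f$ with $w_{ij}=-d$ is
$$(\mu_i-\mu_j)^dg_{ij},\qquad g_{ij}=\sum_{w_{ij}(\beta)=0}c_{ij}(\beta)\mu^\beta.$$
The numbers $c_{ij}(\beta)$ all vanish exactly when $f\in\hat\calA^{(d-1)}$.

Let $k\ne i,j$. The lowest part of $(\mu_i-\mu_j)^d$ with respect to $w_{ik}$ is $\mu_i^d$, with $w_{ik}=-d$. So every exponent $\beta$ of $g_{ij}$ has $w_{ik}(\beta)\ge0$, and likewise $w_{jk}(\beta)\ge0$. These inequalities say that $\beta_k\le\beta_i,\beta_j$. Hence $\beta$ is a boundary exponent. Moreover the part of $f$ with $w_{ij}=w_{ik}=-d$ can be computed from $g_{ij}$ or from $g_{ik}$. Therefore, for edges $ij$, $ik$ of $\gamma(\beta)$,
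$$c_{ij}(\beta)=c_{ik}(\beta),\qquad c_{ji}(\beta)=(-1)^dc_{ij}(\beta).$$
Since $\gamma(\beta)$ is connected, these equations have at most one solution up to a scalar for each $\beta$. If $d$ is odd and $\gamma(\beta)$ contains a triangle, they have only the zero solution.

It remains to realize the other solutions. The part of $Q$ with $w_{ij}<0$ is $(\mu_i-\mu_j)^2$, so $Q\in\hat\calA^{(2)}$. For even $d$, the element $Q^{d/2}\mu^\beta$ has $g_{ij}=\mu^\beta$ on the edges of $\gamma(\beta)$ and $g_{ij}=0$ otherwise. Now let $\gamma(\beta)$ be a star with center $i$. For an edge $ij$, the part of $\tau_i\mu^\beta$ with $w_{ij}<0$ is $(\mu_i-\mu_j)\mu^\beta$. For any other pair $kl$ there is no such part, because $w_{kl}(\beta)\ge1$. Thus $\tau_i\mu^\beta\in\hat\calA^{(1)}$, and $Q^{(d-1)/2}\tau_i\mu^\beta$ gives the solution for odd $d$.
\end{proof}

\subsection{Theorem}\label{ring}
{\it The ring $\calA$ is generated by $Q,\ell_i,e,m_i,n_i$ $(1\le i\le5)$. The ideal of relations is generated by
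\begin{equation}\label{r0}
n_1+\cdots+n_5=eQ
\end{equation}
and the $45$ relations obtained by permuting indices in
\begin{align*}
\ell_1m_1&=e^2,\\
m_1m_2&=\ell_3\ell_4\ell_5,\\
\ell_1n_1&=e\,(m_1-m_2-m_3-m_4-m_5),\\
e\,n_1&=m_1(m_1-m_2-m_3-m_4-m_5),\\
m_1n_2+m_2n_1&=-2e\,(\ell_3\ell_4+\ell_3\ell_5+\ell_4\ell_5),\\
n_1n_2+Qm_1m_2&=2(\ell_4\ell_5m_3+\ell_3\ell_5m_4+\ell_3\ell_4m_5)\\
&\qquad-2(m_1+m_2)(\ell_3\ell_4+\ell_3\ell_5+\ell_4\ell_5).
\end{align*}
Eliminating $n_5$ gives a minimal presentation with $16$ generators and $45$ relations. Moreover
$$\sum_k\dim\calA_k\,z^k=\frac{P(z)}{(1-z^2)(1-z^4)^2(1-z^5)(1-z^6)},$$
where}
\begin{align*}
P(z)={}&1+3z^4+4z^6+4z^7+6z^8+7z^{10}+7z^{11}+5z^{12}\\
&+6z^{13}+9z^{14}+9z^{15}+3z^{17}-5z^{20}+z^{21}.
\end{align*}

\begin{proof}
The basis of Proposition \ref{basis} consists of monomials in the listed elements, so they generate $\calA$. The relations follow from the definitions and the identities
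\begin{gather*}
\sum\mu_i\tau_i=Q,\qquad \tau_1+\tau_2=-2(\mu_3+\mu_4+\mu_5),\\
\tau_1\tau_2+Q=2\sum_{k\ge3}\mu_k(\mu_k-\mu_1-\mu_2).
\end{gather*}

We show that the abstract ring with these relations is spanned by monomials which map bijectively to our basis. The first two of the six relations imply $\ell_2\ell_3\ell_4\ell_5=e^2m_1$. These three rules bring any monomial in $e,\ell_i,m_i$ to the form (\ref{normal}). The process stops, since each step raises the exponent of $e$, or keeps it and lowers the degree in the $m_i$.

Give $Q$ height 2, each $n_i$ height 1, and the other generators height 0. Modulo monomials of smaller height we have, for $i\ne j$,
$$eQ\equiv en_i\equiv\ell_in_i\equiv0,\qquad m_in_j\equiv-m_jn_i,\qquad n_in_j\equiv-Qm_im_j.$$
Multiplying (\ref{r0}) by $n_i$ and using the relation for $en_i$ gives $n_i^2\equiv Qm_i^2$. We also get $n_1m_2^2\equiv-n_2\ell_3\ell_4\ell_5$. Hence a monomial of positive height is congruent to zero or, up to sign, to one of
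$$Q^nm_i^au,\qquad Q^nn_im_i^au,\qquad Q^nn_im_ju\quad(i<j).$$
Here $u$ is a monomial in at most three $\ell_k$, with $k\ne i$, and also $k\ne j$ in the last case. These are exactly the basis elements (2) and (3). Induction on the height shows that the relations are complete.

After $n_5$ is eliminated, the 45 relations have no linear terms, and their quadratic parts are linearly independent. So the presentation is minimal.

Finally put $x=z^4/(1-z^4)$ and $y=z^6/(1-z^6)$. By (\ref{normal}), the integral boundary exponents whose graph is a star are counted by
$$S=5y(1+4x+6x^2+4x^3)+10x^3,$$
and all integral boundary exponents by $B=S+1+5x+10x^2$. The series of $\calA$ is $B/(1-z^5)+(z^2B+zS)/(1-z^2)$, which simplifies to the stated one.
\end{proof}

By (\ref{divs}), $\ell_i$ and $\Delta$ have even divisors. They also have even weights, and $\calD(M)$ is simply connected. So they have holomorphic square roots $\theta_i$ and $\Phi$. We choose signs with $\theta_1\cdots\theta_5=e^2$. As the exponents of $\theta_1,\dots,\theta_4,e$ form a basis of $\Xi$, this defines $\mu^\alpha$ on $\calD(M)^\bullet$ for all $\alpha\in\Xi$. The form $\Phi$ has the divisor of the restriction of Borcherds' form found in \cite{K2}, Remark 6.4.

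\subsection{Theorem}\label{char}
{\it The ring spanned by the automorphic forms for $\tilde\Gamma_M$ with arbitrary character is $\hat\calA\oplus\Phi\hat\calA$. It is generated by the $17$ forms $Q$, $\theta_i$ of weight $2$, $\mu_i\theta_i$ of weight $3$, and $\tau_i\mu_i\theta_i$, $\Phi$ of weight $4$.}

\begin{proof}
By Kazhdan's theorem every character of $\tilde\Gamma_M$ has finite order. Let $f\ne0$ have a character of order $n$. Then $f^n\in\calA$, and its divisor on $\Lambda$ is divisible by $n$, since there is no ramification there. Hence $f=\mu^\alpha\Delta^cg$ with a polynomial $g$ and rational $\alpha$, $c$, where $0\le c<1$. The orders of $f$ are integers, so $2c$ and all $w_{ij}(\alpha)$ are integers by (\ref{divs}). Its weight is an integer, so $|\alpha|\in{\bf Z}$. From $w_{12}+w_{34}=2\alpha_5$ and its permutations we get $\alpha\in\Xi$.

As in Theorem \ref{crit}, such an $f$ is holomorphic exactly when $\mu^\alpha g$ satisfies $(*)$. The generators are read off from Proposition \ref{basis}, since $m_i^{1/2}=\mu_i\theta_i$ and $e=\theta_i\cdot\mu_i\theta_i$.
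\end{proof}

Let $s_k$ be the elementary symmetric functions of the $\mu_i$. The freeness in the next statement is due to Wang and Williams (\cite{WW}, Table 1, No. 20), in view of $(M^*\cap\frac12M)(2)\cong U\oplus U(2)\oplus A_2$.

\subsection{Corollary}\label{salmon}
{\it The ring of automorphic forms for $\Gamma_M$ is freely generated by $Q,\ s_4,\ s_1e,\ s_3e,\ e^2$. These are $e^{2k}I_{8k}$ $(1\le k\le5)$, where $I_{8k}$ are Salmon's invariants of the cubic surface. The ring $\calA$ is not Cohen--Macaulay.}

\begin{proof}
Since $Q=s_1^2-4s_2$, the symmetric Laurent polynomials form the ring ${\bf C}[Q,s_4,s_1e,s_3e,e^{\pm1}]$. Let $\sigma_k$ be the elementary symmetric functions of $a_1,a_2,a_3$. On $\ep=0$ the first four generators become $b^2-4\sigma_1$, $\sigma_2$, $\sigma_3$, $\sigma_1\sigma_3$, which are algebraically independent, while $e$ has a simple zero. Hence $\calA^{{\mathfrak S}_5}={\bf C}[Q,s_4,s_1e,s_3e,e]$, and the ring for $\Gamma_M$ is its even part. The second assertion follows from the classical formulas for $I_{8k}$ in $\lambda$ (\cite{Koi1}, \S 1.1). If $\calA$ were Cohen--Macaulay, it would be free over $\calA^{{\mathfrak S}_5}$, and $(1+z^4)P(z)$ would have no negative coefficient.
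\end{proof}

\section{The restrictions of the forms $F_V$}

\subsection{Theorem}\label{rest}
{\it Let $V$ run through all maximal totally singular subspaces of $A_{L_-}$. Up to non-zero constants, the forms $F_V|M$ are exactly
$$\ell_i,\quad \ell_i-\ell_j,\quad e,\quad m_i,\quad m_i-m_j,\quad (\ell_i-\ell_j)(\ell_k-\ell_l),$$
with distinct indices. The last ones are the $15$ forms of {\rm \cite{K2}}, and their divisors are
$$\calE_{ij}+\calE_{kl}+3\calN_{ij}+3\calN_{kl}.$$
The five $\Gamma_M$-translates of a form of the first kind give the inverse period map $(\lambda_1:\cdots:\lambda_5)=(\ell_1:\cdots:\ell_5)$.}

\begin{proof}
We have $A_{L_-}=(A_R)_2\oplus(A_M)_2$, with summands of dimensions 6 and 4 and of Witt indices 2 and 1. Let $V_R$, $V_M$ be the intersections of $V$ with them. As $V$ is Lagrangian, it projects onto $V_M^\perp$, so $\dim V_R=\dim V_M+1$. The 36 pairs of roots of $E_6$ correspond to the non-isotropic vectors of $(A_R)_2$. So the weight of $F_V|M$ is 4 plus the number of non-isotropic vectors in $V_R$. By Lemma \ref{cut}, its divisor is $\sum_{b_{ij}\in V}\calE_{ij}$ plus a combination of the $\calN_{kl}$. Hence
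$$F_V|M=c\,\mu^\alpha\prod_{b_{ij}\in V}(\mu_i-\mu_j),\qquad c\ne0.$$

Suppose $\dim V_M\le1$. Then the weight is 4, 5 or 6, and the product has at most one factor. By Proposition \ref{basis},
$$\calA_4=\langle Q^2,\ell_i\rangle,\qquad \calA_5=\langle e\rangle,\qquad \calA_6=\langle Q^3,Q\ell_i,m_i\rangle.$$
A combination of these elements which involves $Q$ has at least four terms. This leaves the first five kinds.

Suppose $\dim V_M=2$; this is the case of \cite{K2}. Then the weight is 8, and $V_M$ contains two non-isotropic vectors, say $b_{12}$, $b_{34}$. Thus $|\alpha|=6$. Regularity along $\calN_{ik}$ for $i\in\{1,2\}$, $k\in\{3,4\}$ gives $\alpha_i+\alpha_k\le2$, so $\alpha_5\ge2$. Regularity along $\calN_{i5}$ gives $\alpha_i+\alpha_5\le3$ for $i\le4$, so $\alpha_5\le2$. Hence $\alpha=(1,1,1,1,2)$, and $F_V|M=c(\ell_1-\ell_2)(\ell_3-\ell_4)$. By (\ref{chart}), $\dv(\ell_i-\ell_j)=\calE_{ij}+3\calN_{ij}$.

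Conversely, take any $V_R$, $V_M$ on which the bilinear form vanishes, with $\dim V_R=\dim V_M+1$. The graph of a symplectic isomorphism $V_M^\perp/V_M\to V_R^\perp/V_R$ gives a Lagrangian $V$. Choices in which $V_R$ or $V_M$ contains a non-isotropic vector give the last five kinds. For the first kind let $V_M=0$, let $V_R$ be spanned by an isotropic vector, and take an isomorphism which does not preserve the quadratic forms. Finally, every element of $\Gamma_M$ extends to $L_-$, acting by $\pm1$ on $R$. So all indices occur.
\end{proof}

\subsection{Remark}\label{corr}
{\it The terms $3\calN_{ij}+3\calN_{kl}$ are missing from {\rm Theorem 6.1} in the arXiv version of {\rm \cite{K2}}. They come from the case $\rho^2=-1/3$ of Lemma {\rm \ref{cut}}. The $27$ possible vectors $d-\rho$ represent the $27$ non-zero isotropic vectors of $(A_R)_2$, three of which lie in $V_R$. These components do not meet $\Lambda$, so {\rm Theorem 6.2} of that paper is not affected.}

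\section{Cayley symmetroids}

Let $\calW\cong{\bf C}^{40}$ be the space of symmetric $4\times4$ matrices $W(x)$ of linear forms on ${\bf C}^4$. The symmetroid $H_W$ is the quartic $\det W(x)=0$, with the 2-form $\omega_W={\rm Res}(\Omega/\det W)$. The matrices of rank at most 2 form a variety $Z\subset{\bf P}^9$ of codimension 3 and degree 10. Its tangent space at a matrix of rank 2 consists of the quadrics vanishing on the kernel. Near a point of rank 2,
\begin{equation}\label{local}
\det W=({\rm unit})\cdot(g_1g_2-g_3^2),
\end{equation}
where $g_1,g_2,g_3$ generate the ideal of the scheme $W^{-1}(Z)$. In general this scheme consists of ten reduced points $p_1,\dots,p_{10}$, which are nodes of $H_W$. By the uniform position theorem their monodromy group is ${\mathfrak S}_{10}$. Let $\tilde\calW\to\calW$ be the normal finite covering on which they are ordered.

Transversality to $Z$ fails, in codimension one, only on the Hurwitz hypersurface, which is irreducible (\cite{S}). A general pencil of 3-spaces in ${\bf P}^9$ cuts a Lefschetz pencil on a smooth curve section of $Z$. So at a general point of this hypersurface exactly two of the $p_i$ come together, at a matrix of rank 2. Their difference and the Jacobian of $(g_1,g_2,g_3)$ at either of them vanish to order one on $\tilde\calW$.

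\subsection{Lemma}\label{rdp}
{\it Outside a subset of codimension $2$ in $\calW$, the quartic $H_W$ has only rational double points. The Picard number of its minimal resolution $X_W$ is $11$ for very general $W$, and at most $12$ at a very general point of any hypersurface.}

\begin{proof}
A point of rank 3 is singular on $H_W$ only if its kernel is a common zero of all the quadrics $W(x)$. So we need only consider two irreducible hypersurfaces, the resultant and the Hurwitz hypersurface. Having only rational double points is an open condition, so one example in each is enough. For the first take the polar quadrics of a cubic surface with $\Delta(\mu)=0$. For the second take
$$\begin{pmatrix}x_1/a_1&0&0&y\\0&x_2/a_2&0&y\\0&0&x_3/a_3&y\\y&y&y&by-s\end{pmatrix}.$$
It is not transversal to $Z$ at $(1:0:0:0)$, and its determinant is a multiple of the quartic $G_0$ of Lemma \ref{degen}.

The quartic and the cokernel sheaf of $W$, which is reflexive of rank one, determine $W$ up to congruence. Hence a $K3$ surface comes from only countably many ${\rm GL}_4\times{\rm GL}_4$-orbits, each of dimension at most 31. So there are at least 9 moduli on $\calW$ and at least 8 on a hypersurface. This bounds the Picard numbers as stated.
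\end{proof}

Let $\eta$ be the plane class and $E_i$ the curves over the ten nodes. We recall from Cossec \cite{Cos} that $\eta'=(3\eta-\sum E_i)/2$ is integral, and that a general $X_W$ has an Enriques involution $\sigma$ with
$$r:=\sigma^*\eta'-\eta'=2\eta-\sum E_i.$$
Thus $r^2=-4$, and $a=r/2$ is a non-isotropic vector of $A_{L_-}$. Let $T$ be the complement of $r$ in $L_-$, and let $N'$ be generated by $\eta,\eta',E_i$. Both have rank 11 and a discriminant group of order $2^{10}$. So by Lemma \ref{rdp} they are the orthogonal complements of each other in $L$.

For $x$ in $L$ or $N'^*$ let $S(x)$ be the set of $i$ with $\langle x,E_i\rangle$ odd, taken up to complement. This is additive in $x$ and trivial on $N'$. The elements of order at most 2 in $A_{N'}\cong A_T$ are those with $|S(x)|$ even, and they form a subgroup of index 2. The subgroup $(T^*\cap L_-^*)/T$ also has index 2, and maps isomorphically to $a^\perp\subset A_{L_-}$; so the two agree. In this way
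$$a^\perp/a\cong\{\text{even subsets of }\{1,\dots,10\}\}/\text{complement}\cong{\bf F}_2^8,$$
with the pairing $|S\cap S'|$ mod 2. The 255 non-zero vectors are the 45 pairs and the 210 quadruples. They correspond to Coble's discriminant conditions, that two nodes coincide or four nodes are coplanar (\cite{C1}, \cite{C2}).

The subspaces $V$ containing $a$ are the inverse images of the $2295=3^3\cdot5\cdot17$ Lagrangian subspaces $G$ of ${\bf F}_2^8$. These are the self-dual codes of length 10, and they are of two types.
\begin{enumerate}
\item[(I)] $G$ contains five disjoint pairs and their ten unions two at a time (945 subspaces).
\item[(II)] $G$ contains one pair and the 14 planes of an affine 3-space over ${\bf F}_2$ on the other eight indices (1350 subspaces).
\end{enumerate}
Put $\Psi_G=F_V|T$, a form of weight 5. Evaluated at the period of $\omega_W$, it is a holomorphic function on $\tilde\calW$ outside codimension 2, homogeneous of degree 20 in $W$. It is not zero, because the periods have 9 moduli.

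We next define the invariants of the nodes. For a linear form $\xi$ on ${\bf C}^4$, the plane $W(\ker\xi)\subset{\bf P}^9$ has Pl\"ucker coordinates linear in $\xi$ and cubic in $W$. Substituting them in the Chow form of $Z$ gives a polynomial ${\rm Ch}_W(\xi)$ of degree 30 in $W$. We lift the $p_i$ to ${\bf C}^4$ so that
\begin{equation}\label{chow}
\xi(p_1)\cdots\xi(p_{10})={\rm Ch}_W(\xi).
\end{equation}
Write $W(p_i)=u_i{}^tu_i+v_i{}^tv_i$ with column vectors $u_i,v_i$, and put
$$[ijkl]=\det(p_i,p_j,p_k,p_l),\qquad (ij)=\det(u_i,v_i,u_j,v_j).$$
Here $u_i\wedge v_i$ is unique up to sign, and $\det W(sp_i+tp_j)=(ij)^2s^2t^2$. Let $\delta$ be the determinant of the ten quadratic monomials at the ten points. Define $\kappa_i$ by the condition that the adjugate of the Hessian matrix of $\det W$ at $p_i$ is $\kappa_ip_i{}^tp_i$.

None of these vanishes identically. For $[ijkl]$ and $(ij)$, note that a general $W$ is spanned by four general matrices of rank 2. For $\delta$, note that $r$ is not effective, since $\sigma^*r=-r$.

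Call $S\subset\{1,\dots,10\}$ a {\it circuit} of a prime divisor $D\subset\tilde\calW$ if $|S|\le4$ and the $p_i$ $(i\in S)$ are a minimal dependent set at the general point of $D$. Let $D_S$ be the sum of the prime divisors with circuit $S$.

\subsection{Lemma}\label{circuit}
{\it A prime divisor has at most one circuit, and}
$$\dv[ijkl]=\sum_{S\subset\{i,j,k,l\}}D_S,\qquad \dv\Psi_G\ge\sum_{S\in G}D_S.$$

\begin{proof}
Take a very general point $W$ of a prime divisor $D$, and extend the marking to $X=X_W$ as in \S\ref{prel}. By Lemma \ref{rdp}, ${\rm Pic}(X)/N'$ is cyclic. So $S(x)$ {\it takes at most one non-trivial value on} ${\rm Pic}(X)$. Also, a line or smooth conic $\Gamma\subset H_W$ contains at most $3\deg\Gamma$ singular points, because the partial derivatives are cubics.

For a circuit $S$ of size 2 or 4 we shall find a $(-2)$-class $u+\rho$ in ${\rm Pic}(X)$ with $u\in N'^*$, $\rho\in T^*$, $u^2=-1$ and $S(u)=S$. Then $\rho^2=-1$, the period lies on $\rho^\perp$, and $\rho$ has the class $S$ in $a^\perp/a$. By (\ref{FV}) this gives the inequality.

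\smallskip
{\it Case 1: $D$ lies over the Hurwitz hypersurface}, say $p_1=p_2$. The other eight points are nodes. So the root lattice of the singularity at $p_1$ has rank at most 3. It is irreducible and contains the orthogonal roots $E_1,E_2$, hence it is $A_3$. It contains a root having product 1 with $E_1$ and $E_2$. This is the required class, with $u=-(E_1+E_2)/2$.

The non-trivial value of $S$ is therefore $\{1,2\}$. A line or conic through one of $p_3,\dots,p_{10}$ would pass through all eight, which is impossible. Suppose a plane contains four distinct points $p_i$, or two of $p_3,\dots,p_{10}$ and the scheme of length two at $p_1$. In the latter case the plane section has a singularity at $p_1$ which lowers the genus by at least 2, by (\ref{local}). In both cases the section is not an integral curve. Two of its singular points lie on no line or conic. They would be singular points of an irreducible cubic, which is absurd. So $\{1,2\}$ is the only circuit, and each $[12kl]$ has order one along $D$.

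\smallskip
{\it Case 2: the ten points are distinct nodes.} For a line or smooth conic $\Gamma\subset H_W$, the nodes $p_i$ on it represent $S(\Gamma)$. Their number $n$ is congruent to $\deg\Gamma$ modulo 2, since $\Gamma\cdot\eta'\in{\bf Z}$. A conic has the class
$$\tfrac12\Bigl(\eta-\sum_{p_i\in\Gamma}E_i\Bigr)+\rho,\qquad \rho\in T^*,\quad \rho^2=n/2-3.$$
If $n=6$, then $\rho=0$ by the Hodge index theorem and $\Gamma\in N'$, although $S(\Gamma)$ is non-trivial. So $n\le4$. It follows that all lines and conics which contain some $p_i$ contain the same set $S$ of them.

Three collinear nodes lie on a line of $H_W$, and so form the set $S$. Suppose four nodes are coplanar and no three are collinear. The plane section is not integral. It has no cubic component, for otherwise three of the nodes would lie on the residual line. So each of the four nodes lies on a line or conic. Hence they form the set $S$ and lie on a conic, which is the required class. This proves that the circuit is unique.

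It remains to show that $[1234]$ has a simple zero if $1\in S\subset\{1,2,3,4\}$. Rescale so that $\sum_{i\in S}p_i=0$. Let $K_i=\ker W(p_i)$ and $K=\bigcap_{i\in S}K_i$. In a first order deformation $W+tW'$, the points $p_i+t\dot p_i$ are determined by the condition that the quadric $W(\dot p_i)+W'(p_i)$ vanishes on $K_i$. The $W'(p_i)$ $(i\in S)$ are arbitrary with sum zero. So $x=\sum_{i\in S}\dot p_i$ can be any vector for which the quadric $W(x)$ vanishes on $K$. The derivative of $[1234]$ is $\det(x,p_2,p_3,p_4)$. Thus we need such an $x$ outside the plane $\Pi$ of the four nodes.

If $K=0$ there is nothing to prove. Otherwise the span of the $p_i$ $(i\in S)$ lies in $H_W$. So it is a line, and $K={\bf C}v$. The linear form ${}^tvW(x)v$ is proportional to the differential of $\det W$ along this line. If its kernel were $\Pi$, then $\Pi\cap H_W$ would contain the line twice. The fourth node, which is not in $S$, would then lie on a line or conic. This is impossible.
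\end{proof}

\subsection{Theorem}\label{sym}
{\it For every $G$ we have $\dv\Psi_G=\sum_{S\in G}D_S$ on $\tilde\calW$, and there is a constant $c\ne0$ with the following property. If $G$ is of type {\rm (I)}, then
$$\Psi_G=\pm c\ \frac{\prod_{\{i,j,k,l\}\in G}[ijkl]}{\delta\,\prod_{\{i,j\}\in G}(ij)},$$
the sign depending on the choice of the $u_i\wedge v_i$. If $G$ is of type {\rm (II)} and contains $\{9,10\}$, then}
$$\Psi_G^6=c\ \frac{(\kappa_9\kappa_{10})^6\,\prod_{i\le8}(i,9)(i,10)\,\prod_{\{i,j,k,l\}\in G}[ijkl]^6}{\delta^{14}\,(9,10)^2\,\prod_{i<j\le8}(ij)^2}.$$

\begin{proof}
Along $D_{ijk}$ the line $p_ip_j$ lies in $H_W$, so $(ij)$ vanishes. Along $D_{ij}$ we can rescale the lifts and choose the vectors so that $u_i-u_j$ and $v_i-v_j$ both vanish. By (\ref{local}), $\kappa_i$ is a unit times the square of the Jacobian of $(g_1,g_2,g_3)$. Hence
\begin{equation}\label{orders}
\dv(ij)\ge2D_{ij}+\sum_kD_{ijk},\quad \dv\delta\ge\sum_{i<j}D_{ij},\quad \dv\kappa_i=2\sum_jD_{ij}.
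\end{equation}

Let $G$ be of type (I), and put
$$f=\Psi_G\,\delta\prod_{\{i,j\}\in G}(ij)\Big/\prod_{\{i,j,k,l\}\in G}[ijkl].$$
We check that $f$ has no pole, using Lemma \ref{circuit} and (\ref{orders}). A pair in $G$ lies in four of the ten quadruples, and the numerator has order at least $1+1+2$ there. Any other pair lies in one quadruple, and $\delta$ vanishes. A triple lies in at most one quadruple; if it does, it contains a pair $\{i,j\}\in G$, and $(ij)$ vanishes. For a quadruple in $G$, the form $\Psi_G$ vanishes.

Now $f$ has degree $2+1-4=-1$ in each $p_i$. So $f^2$ does not depend on the lifts satisfying (\ref{chow}), and $f$ has degree $20+10-30=0$ in $W$. The symmetric functions of the values of $f^2$ on the fibers of $\tilde\calW\to\calW$ extend holomorphically to ${\bf C}^{40}$ and have degree 0. Hence $f^2$ is constant. This proves the first formula. It also shows that all the inequalities used, in particular those in (\ref{orders}), are equalities.

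Let $G$ be of type (II), and let $f$ be $\Psi_G^6$ divided by the fraction in the statement. The numerator and denominator of that fraction have the following orders along $D_S$, where $i,j,k\le8$, and have no other zeros.
$$\begin{array}{c|ccccccc}
S&ij&i,9&9,10&ijk&i,j,9&i,9,10&ijkl\in G\\ \hline
\text{numerator}&18&14&24&6&2&2&6\\
\text{denominator}&18&14&18&6&2&2&0
\end{array}$$
The same holds with 9 and 10 exchanged. So the fraction has divisor $6\sum_{S\in G}D_S$, and $f$ has no pole by Lemma \ref{circuit}. Since $\kappa_i$ has degree 4 in $p_i$ and 12 in $W$, the function $f$ has degree $-2$ in each $p_i$, and degree 60 in $W$ when the $p_i$ are held fixed. Under (\ref{chow}) its degree is $60-2\cdot30=0$. As before, $f$ is constant.
\end{proof}

\end{document}
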